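# How large must a nonnegativity certificate be? Nearly sharp bounds for linear, relative entropy and semidefinite programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a compact semialgebraic set $K$ of dimension $n$ and a degree $d\ge4$. We determine, up to an absolute additive constant in the exponent, the size of the smallest conic program that certifies all nonnegative polynomials of degree at most $d$ on $K$ with error $\varepsilon$. For linear, second-order cone and relative entropy programs the size is $\varepsilon^{-n/2+O(1)}$, which grid search attains. For semidefinite programs it is $\varepsilon^{-n/4+O(1)}$, with or without added relative entropy constraints. The lower bounds hold for arbitrary extended formulations. They give quantitative forms of Scheiderer's theorem on spectrahedral shadows and of Fawzi's theorems on second-order cone lifts and separable states.

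## 1. Introduction

Dressler, Iliman and de Wolff [1] built a convergent hierarchy for polynomial optimization from sums of nonnegative circuit polynomials (SONC). It is computed by relative entropy programming. They hoped that it could outperform the semidefinite hierarchy based on sums of squares (SOS), and they proposed combining the two.

Behind this lies a question that does not depend on any one Positivstellensatz. *How large must a convex program be to certify nonnegativity with error $\varepsilon$, and which cones are best?* We answer it for fixed $K$ and $d$ as $\varepsilon\to0$.

### 1.1 Results

Let $\|p\|$ be the largest absolute value of a coefficient of $p$. A **certificate system with error $\varepsilon$** for $(K,d)$ is a convex set $\mathcal C\subset\mathbb R[x]_{\le d}$ such that:

1. every element of $\mathcal C$ is nonnegative on $K$;
2. $p+\varepsilon\in\mathcal C$ whenever $p\in\mathbb R[x]_{\le d}$ is nonnegative on $K$ and $\|p\|\le1$.

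The associated lower bound for $\min_K p$ is $\sup\{\gamma:p-\gamma\in\mathcal C\}$.

A **lift** of a convex set $\mathcal C$ is a representation
$$\mathcal C=\pi\big((\mathcal K_1\times\dots\times\mathcal K_q)\cap L\big),$$
where the $\mathcal K_j$ are closed convex cones, $L$ is an affine subspace and $\pi$ is an affine map. Its **size** is $\sum_j\dim\mathcal K_j$. It has **type $\kappa$** if every $\mathcal K_j$ has dimension at most $\kappa$. It has **type $\mathrm{sdp}+\kappa$** if positive semidefinite (psd) cones of any order are also allowed.

Type 1 is linear programming, and type $\mathrm{sdp}+1$ is semidefinite programming. Type 3 includes relative entropy, geometric and second-order cone programming, up to a constant factor in size. It therefore covers the SONC hierarchy of [1] and relaxations built from the SAGE cones of [2]. Type $\mathrm{sdp}+3$ covers SOS+SONC hierarchies such as [3].

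Let $N_\kappa(\varepsilon)$ and $N_{\mathrm{sdp}+\kappa}(\varepsilon)$ be the least size of a lift, of the given type, of a certificate system with error $\varepsilon$.

**Theorem 1.** *Let $K$ be a compact semialgebraic set of dimension $n\ge1$, and let $d\ge4$ and $\kappa\ge1$. There are constants $c,C>0$, depending only on $K,d,\kappa$, such that for all small $\varepsilon>0$,*
$$c\,\varepsilon^{-(n-3\kappa-2)/2}\le N_\kappa(\varepsilon)\le C\varepsilon^{-n/2},$$
$$c\,\varepsilon^{-(n-10\kappa-4)/4}\le N_{\mathrm{sdp}+\kappa}(\varepsilon)\le C\varepsilon^{-n/4}.$$
*The first line also holds for $d=2,3$.*

In the main cases the exponents of $1/\varepsilon$ are as follows.

| Cones allowed | Lower bound | Upper bound |
|---|---|---|
| linear | $(n-5)/2$ | $n/2$ |
| relative entropy and second-order | $(n-11)/2$ | $n/2$ |
| semidefinite | $(n-14)/4$ | $n/4$ |
| all of these together | $(n-34)/4$ | $n/4$ |

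So, up to an absolute constant in the exponent, no relative entropy hierarchy improves on grid search in the worst case. Semidefinite programming gains a square root, and neither it nor the combination gains more. For $n\ge15$, no semidefinite hierarchy whose $r$-th level has size polynomial in $r$ has worst-case error decaying faster than every power of $1/r$.

The method also applies to three classical convex sets. An *$\varepsilon$-approximation* of a compact convex set is a convex set that contains it and lies within Euclidean distance $\varepsilon$ of it.

**Corollary 2.** *Fix $m\ge2$. The following hold for small $\varepsilon$, with $c>0$ independent of $\varepsilon$.*

**(i)** *Fix an even $d\ge4$. Let $\mathcal C$ be a convex set of nonnegative forms of degree $d$ in $m$ variables. Suppose it contains $p+\varepsilon|x|^d$ for every such form $p$ with $\|p\|\le1$. Then every semidefinite lift of $\mathcal C$ has size at least $c\,\varepsilon^{-(m-15)/4}$.*

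**(ii)** *For an $\varepsilon$-approximation of the set of real psd $m\times m$ matrices of trace one, every linear lift has size at least $c\,\varepsilon^{-(m-6)/2}$. Every lift of type 3 has size at least $c\,\varepsilon^{-(m-12)/2}$.*

**(iii)** *For an $\varepsilon$-approximation of the separable states on $\mathbb C^m\otimes\mathbb C^m$, every semidefinite lift has size at least $c\,\varepsilon^{-(m-15)/8}$.*

### 1.2 The best previous results

*Exact lifts.* Scheiderer [4] proved that the cone of nonnegative forms has no semidefinite lift outside Hilbert's cases. Bodirsky, Kummer and Thom [5] extended this to copositive matrices, and Fawzi [6] to separable states. Fawzi [7] showed that the $3\times3$ psd cone has no second-order cone lift, and Averkov [8] and Saunderson [9] generalized this.

These theorems give no rate, and a set with no exact lift can have very small approximate lifts. For example, Ben-Tal and Nemirovski [10] approximate the disc by linear programs of size $O(\log(1/\varepsilon))$. Lower bounds for approximate second-order cone lifts are requested in [11].

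*Growing dimension.* Strong bounds are known as the number of variables tends to infinity. See [12] for linear programs, and Lee, Raghavendra and Steurer [13] and the recent [14] for semidefinite programs. For separable states, Gharibian, Hecht and Rudolph [15] prove the lower bound $m^{c\min(\varepsilon^{-1/3},\,m^\theta)}$ for each $\theta<2/7$, in trace distance. For fixed $m$, this stays bounded as $\varepsilon\to0$.

*Particular hierarchies.* The announcement [16] gives the sharp worst-case error of the moment-SOS hierarchy at level $r$. It is $\Theta(r^{-4})$ under the linear independence constraint qualification, and $\Theta(r^{-2}\log^4r)$ for general Archimedean descriptions. Level $r$ has size of order $r^{2n}$ in $n$ variables. The lower bounds in [16] concern the Putinar and Schmüdgen hierarchies only.

To my knowledge, no lower bound that is a positive power of $1/\varepsilon$ was known in fixed dimension for any row of the table. Our semidefinite upper bound needs no constraint qualification, and its psd blocks have order independent of $\varepsilon$.

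*Scope.* As usual for extended formulations, one program must serve all objectives. Theorem 1 does not restrict adaptive algorithms or the performance of SONC on special sparse instances. Its lower bounds are vacuous in small dimensions.

### 1.3 Method and credit

We test a lift on the polynomials
$$\delta^4f\Big(\big(y-b-\textstyle\sum_{i=1}^k a_ix_i\big)/\delta\Big),\qquad\delta\approx\varepsilon^{1/4},$$
where $f$ is one fixed nonnegative quartic in six variables and $k=n-6$. We average the resulting factorization over $x_1,\dots,x_k$, one variable at a time. Each average gains half a derivative. A small lift then yields an approximate representation of $f(t_1+\dots+t_k)$ as a sum of squares of functions whose $k$-fold mixed differences nearly vanish. We construct $f$ so that this is impossible for every $k$.

Zooming in on a polynomial that is not SOS is Scheiderer's idea. Converting a small factorization into a simple sum of squares is the strategy of [13]. I recall the device of taking matrix square roots one coordinate at a time, used in Lemma 10, from 2026 work on exponential psd-rank bounds (OpenAI's work on perfect matchings). I have not been able to compare the details with that work or with [14], and I do not claim the device as new.

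Beyond textbook material, the only result used without proof is the uniformization theorem stated in Section 6. Throughout, constants $c,C$ and $O(\cdot)$ are independent of $\varepsilon$, of $\delta$ and of the lift. Matrices carry the Frobenius norm, and $\|\cdot\|_2$ is the $L^2$ norm for Lebesgue measure.

## 2. Reduction to factorizations

We use two kinds of nonnegative functions $S(u,v)$.

- A **small term** is a nonnegative function of rank at most $\kappa$. Its cost is $1$.
- A **psd term** is $\operatorname{Tr}(A(u)B(v))$, with $A(u),B(v)$ psd of order $r$. Its cost is $r^2$.

The following is the factorization theorem of Yannakakis and of Gouveia, Parrilo and Thomas [17].

**Lemma 3.** *Let $\mathcal C$ have a lift of size $N$ and type $\mathrm{sdp}+\kappa$. Let $\phi_v$ be affine functions that are nonnegative on $\mathcal C$. Then $\phi_v(u)$, for $u\in\mathcal C$, is a sum of small terms and psd terms of total cost at most $2N+1$. For a lift of type $\kappa$, only small terms are needed.*

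*Proof.* Replace the product cone by its smallest face containing the feasible set. This face is a product of faces $\mathcal F_j$, and its relative interior meets $L$. For each $u$, choose a feasible preimage $(a_j(u))_j$. Conic duality gives
$$\phi_v(u)=\beta(v)+\sum_j\langle a_j(u),b_j(v)\rangle,\qquad\beta(v)\ge0,\quad b_j(v)\in\mathcal F_j^*,$$
with duals taken in the spans of the faces. Finally, a face of a psd cone is a psd cone of no larger order. ∎

All our lower bounds follow from the next theorem.

**Theorem 4.** *Let $V\subset\mathbb R^n$ be a ball. Suppose that*
$$\Big|p(v)-\sum_jS_j(p,v)\Big|\le\varepsilon\qquad(p\in\mathcal P,\ v\in V),$$
*where the terms $S_j$ have total cost $N$ and $\varepsilon$ is small.*

**(a)** *If $\mathcal P$ is the set of squares $p$ of affine functions with $\|p\|\le1$, and all terms are small, then $N\ge c\,\varepsilon^{-(n-3\kappa-2)/2}$.*

**(b)** *If $\mathcal P$ is the set of globally nonnegative $p$ with $\deg p\le4$ and $\|p\|\le1$, and each term is small or psd, then $N\ge c\,\varepsilon^{-(n-10\kappa-4)/4}$.*

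*Proof of the lower bounds in Theorem 1.* The image of $K$ under some projection onto $n$ coordinates contains a ball $V$. Apply Lemma 3 to the evaluations at points of $K$ above $V$. Restrict to the elements $p+\varepsilon\in\mathcal C$, where $p\in\mathcal P$ is a polynomial in those coordinates. Then apply Theorem 4. ∎

*Proof of Corollary 2.* Put $n=m-1$ and $\tilde v=(1,v)$ for $|v|\le1$. Multiplying a term by a positive function of $v$ preserves its kind and cost.

(i) Homogenize $p\in\mathcal P$ to degree $d$. Apply Lemma 3 to the evaluations at $\tilde v$, and then Theorem 4(b).

(ii) The affine functions $X\mapsto q^TXq+\varepsilon|q|^2$ are nonnegative on the approximating set. Evaluate them at $\tilde v\tilde v^T/|\tilde v|^2$, multiply by $|\tilde v|^2$, and apply Lemma 3 and Theorem 4(a).

(iii) Homogenize $p\in\mathcal P$ to a quartic form. Choose a real bilinear form $\beta_p$ on Hermitian matrices, of norm $O(1)$, with $\beta_p(ww^T,ww^T)=p(w)$ for real $w$. Put
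$$\Pi(X,Y)=2\operatorname{Tr}X\operatorname{Tr}Y-\operatorname{Tr}(XY)-\operatorname{Tr}(X\bar Y).$$
For rank-one projections $X,Y$ we have $2\Pi=\|X-Y\|^2+\|X-\bar Y\|^2$. Hence $X$ is within $O(\sqrt\Pi)$ of both $Y$ and $\operatorname{Re}X$. A rank-one projection nearest to $\operatorname{Re}X$ is $ww^T$, where $w$ is a real top unit eigenvector. So $X$ and $Y$ are both within $O(\sqrt\Pi)$ of $ww^T$, and
$$\beta_p(X,Y)\ge-C\sqrt\Pi\ge-\varepsilon^{-1/2}\Pi-C^2\varepsilon^{1/2}.$$
Regard $\beta_p+\varepsilon^{-1/2}\Pi$ as a linear function of $X\otimes Y$. Its norm is $O(\varepsilon^{-1/2})$. Thus $\beta_p+\varepsilon^{-1/2}\Pi+C'\varepsilon^{1/2}$ is nonnegative on the approximating set for a suitable $C'$.

At $X=Y=\tilde v\tilde v^T/|\tilde v|^2$, this function equals $p(\tilde v)/|\tilde v|^4+C'\varepsilon^{1/2}$. Multiply by $|\tilde v|^4$, and apply Lemma 3 and Theorem 4(b) with error $O(\varepsilon^{1/2})$. ∎

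## 3. The obstruction

Identify $s\in\mathbb R^6$ with $(z_1,z_2,z_3)\in\mathbb C^3$, and put
$$f(s)=|z_1z_2|^2+|z_2z_3|^2+|z_3z_1|^2+1-4\operatorname{Re}(z_1z_2z_3).\tag{1}$$
This is a complex version of the Choi–Lam circuit polynomial [18]. It is nonnegative by the AM–GM inequality, and $f(0)=1$. It vanishes on the curve
$$\Gamma=\{(\zeta,\zeta^2,\zeta^{-3}):|\zeta|=1\}.$$

For $t=(t_1,\dots,t_k)$, write $\Sigma t=t_1+\dots+t_k$. Let $t_I$ be obtained from $t$ by setting the entries outside $I$ to zero. The mixed difference of a function $\Psi$ is
$$\Delta\Psi(t)=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Psi(t_I).$$

**Proposition 5.** *For every $k\ge2$ there are a finite set $X\subset\mathbb R^6$ containing $0$ and a number $c_0>0$ with the following property. For every Euclidean space $H$ and every $\Psi:X^k\to H$,*
$$\max_t\big||\Psi(t)|^2-f(\Sigma t)\big|+\max_t|\Delta\Psi(t)|^2\ge c_0.$$

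The same six-variable polynomial works for all $k$. This is why the loss in the exponent of Theorem 1 does not grow with $n$.

An *exponential polynomial* is a finite sum $g(s)=\sum_\theta p_\theta(s)e^{i\theta\cdot s}$, with distinct frequencies $\theta\in\mathbb R^6$ and complex polynomials $p_\theta$ on $\mathbb R^6$.

**Lemma 6.** *There are bounded, compactly supported functions $0\le W_1\le W_2\le\cdots$ on $\mathbb R^6$, with $W_1>0$ on an open set, whose limit $W$ has two properties. First, $\int fW<\infty$. Second, $g(0)=0$ for every exponential polynomial $g$ with $\int|g|^2W<\infty$.*

*Proof.* For $j\ge1$, let $\mathcal Q_j$ consist of five sets:

- the $2^{-j}$-neighbourhood of $\Gamma$;
- the polydisc with radii $(2^j,2^j,2^j)$;
- the three polydiscs with one radius $2^j$ and the other two radii $1$.

Put
$$W_m=\sum_{j\le m}\ \sum_{Q\in\mathcal Q_j}\frac{\mathbf 1_Q}{j^2\int_Qf}.$$
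Then $\int fW=5\sum j^{-2}<\infty$. If $\int|g|^2W<\infty$, the averages over $Q$ satisfy
$$\operatorname{avg}_Q|g|^2\le C_g\,j^2\operatorname{avg}_Qf\qquad(Q\in\mathcal Q_j).\tag{2}$$

*Step 1: each $p_\theta$ vanishes on $\Gamma$.* The neighbourhoods of $\Gamma$ are invariant under the isometric circle action that has $\Gamma$ as an orbit. Their normalized volume measures therefore converge to the uniform measure on $\Gamma$. On these neighbourhoods $f=O(2^{-j})$, so (2) gives $g=0$ on $\Gamma$.

On $\Gamma$ we have $p_\theta=P_\theta(\zeta)$ and $i\theta\cdot s=L_\theta(\zeta)$ for Laurent polynomials $P_\theta,L_\theta$. The differences $L_\theta-L_{\theta'}$ are nonconstant for $\theta\ne\theta'$. By analytic continuation, $\sum P_\theta e^{L_\theta}=0$ on $\mathbb C\setminus\{0\}$.

The functions $e^{L_\theta}$ are linearly independent over $\mathbb C(\zeta)$. To see this, take a shortest relation, divide by its first term and differentiate. The new relation is shorter, so each of its terms vanishes. Then some $e^{L_\theta-L_{\theta'}}$ is rational, although it has an essential singularity at $0$ or $\infty$. Hence every $P_\theta$ is zero.

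*Step 2: degree bounds.* Assume $g\ne0$, and consider one of the four sequences of polydiscs. Write $s=(s',s'')$, where $s'$ comprises the coordinates of radius $\lambda=2^j$. Let $D$ be the largest degree in $s'$ of any $p_\theta$, and let $p_\theta^*$ be the part of $p_\theta$ of degree $D$ in $s'$. Rescaling $s'$ and using the Riemann–Lebesgue lemma gives
$$\lambda^{-2D}\operatorname{avg}_Q|g|^2\longrightarrow\sum_\xi\operatorname{avg}\Big|\sum_{\theta:\,\theta'=\xi}p^*_\theta(s)e^{i\theta''\cdot s''}\Big|^2,$$
where the averages on the right are over the unit polydisc. The limit is positive, because distinct exponentials are linearly independent over the polynomials.

We have $f=O(\lambda^4)$ on the first sequence of polydiscs and $f=O(\lambda^2)$ on the other three. By (2), each $p_\theta$ has total degree at most $2$, and degree at most $1$ in each pair $(z_\nu,\bar z_\nu)$.

*Step 3.* A nonconstant monomial in the $z_\nu,\bar z_\nu$ that obeys these bounds restricts on $\Gamma$ to $\zeta^{\pm a}$ or $\zeta^{\pm a\pm b}$, with distinct $a,b\in\{1,2,3\}$. Its mean on $\Gamma$ is zero. So $p_\theta(0)$ equals the mean of $p_\theta$ on $\Gamma$, which is zero by Step 1. ∎

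Let $\mathcal E_k$ be the set of exponential polynomials with at most $k$ frequencies and with $\deg p_\theta\le2$.

**Lemma 7.** *For every $k$ there is a bounded, compactly supported $w\ge0$ such that*
$$\int fw\le\tfrac12,\qquad\text{and}\qquad|g(0)|^2\le\int|g|^2w\quad\text{for all }g\in\mathcal E_k.$$

*Proof.* Put $M=2\int fW$. We show that $w=W_m/M$ works for some $m$. Otherwise there are $g_m\in\mathcal E_k$ with $g_m(0)=1$ and $\int|g_m|^2W_m\le M$.

Label the frequencies of each $g_m$. Pass to a subsequence along which their number is constant and each difference of two frequencies either converges or tends to infinity. Grouping the frequencies whose differences converge gives
$$g_m(s)=\sum_\nu e^{i\omega_{\nu,m}\cdot s}g_{\nu,m}(s).$$
Here there are at most $k$ groups, the frequencies of each $g_{\nu,m}$ converge, and $|\omega_{\nu,m}-\omega_{\nu',m}|\to\infty$ for $\nu\ne\nu'$.

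For each coordinate $l=1,\dots,6$, the function $g_{\nu,m}$ is annihilated by $\prod_\theta(\partial_l-i\theta_l)^3$, where $\theta$ runs over its frequencies. These are monic ordinary differential operators of order at most $3k$, with convergent coefficients. A joint solution is determined by its derivatives $\partial^\alpha$ at $0$ with all $\alpha_l<3k$. It depends continuously on these data and on the coefficients, uniformly on compact sets.

Let $\rho_m$ be the largest modulus of these derivatives, over all $\nu$. Since $g_m(0)=1$, we have $\rho_m\ge1/k$. Along a subsequence, $g_{\nu,m}/\rho_m\to h_\nu$ locally uniformly, and the $h_\nu$ are not all zero. They solve the limiting equations, so they are exponential polynomials.

Fix $J$. The Riemann–Lebesgue lemma removes the cross terms, and gives
$$0<\sum_\nu\int|h_\nu|^2W_J=\lim_m\rho_m^{-2}\int|g_m|^2W_J\le M\liminf_m\rho_m^{-2}\le Mk^2.$$
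Thus $\rho_m$ is bounded. Letting $J\to\infty$ and using Lemma 6 gives $h_\nu(0)=0$ for all $\nu$. But then $1/\rho_m=\sum_\nu g_{\nu,m}(0)/\rho_m\to0$, a contradiction. ∎

*Proof of Proposition 5.* Fix $w$ from Lemma 7, and let $R$ be large. In this proof, implied constants do not depend on $R$, $X$ or $H$.

Choose a finite set $X\ni0$ in the ball of radius $2kR$. Make it so dense that rounding each $t_i$ to a nearest point of $X$ changes $f(\Sigma t)$ by at most $1/R$ whenever all $|t_i|\le2kR$. Put $c_0=R^{-6}$, and suppose that $\Psi$ violates the conclusion. Then $|\Psi|=O(R^2)$ and $|\Delta\Psi|\le R^{-3}$.

Every term of $\Psi'=\Psi-\Delta\Psi$ omits a variable. So $\Psi'=\sum_{i=1}^k\Psi_i$, where $\Psi_i$ does not depend on $t_i$ and $|\Psi_i|=O(R^2)$. Extend these functions to $(\mathbb R^6)^k$ by a measurable nearest-point rounding of each variable. Then
$$|\Psi'(t)|^2=f(\Sigma t)+O(1/R)\qquad\text{if all }|t_i|\le2kR.\tag{3}$$

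For $h\in(\mathbb R^6)^{k-1}$, put $t(h,s)=(h_1,\dots,h_{k-1},\,s-\sum h_j)$ and $\psi_i(h)=\Psi_i(t(h,0))$. For $i<k$, let $\iota_i:\mathbb R^6\to(\mathbb R^6)^{k-1}$ be the inclusion as the $i$-th block, and let $\iota_k=0$. The points $t(h,s)$ and $t(h-\iota_is,0)$ differ only in their $i$-th entry. Hence
$$\Psi'(t(h,s))=\sum_i\psi_i(h-\iota_is).$$

Take a smooth real function of $h$, supported in the unit ball, with $L^2$ norm $1$. Let $\chi$ be its $L^2$-normalized dilation by $R$. The third derivatives of $\chi$ have $L^2$ norm $O(R^{-3})$. For $s$ in the bounded set $\{0\}\cup\operatorname{supp}w$, Taylor's formula at $h-\iota_is$ gives
$$\chi(h)=\sum_{|\alpha|\le2}s^\alpha\chi_{i,\alpha}(h-\iota_is)+O_{L^2(dh)}(R^{-3}),$$
with smooth compactly supported functions $\chi_{i,\alpha}$ that do not depend on $s$. Define
$$\Phi(s,h)=\sum_{i=1}^k\sum_{|\alpha|\le2}s^\alpha\,(\chi_{i,\alpha}\psi_i)(h-\iota_is).$$
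Since $|\psi_i|=O(R^2)$, the function $\Phi(s,\cdot)$ differs from $\chi\,\Psi'(t(\cdot,s))$ by $O(1/R)$ in $L^2$. By (3),
$$\|\Phi(s,\cdot)\|_2^2=f(s)+O(1/R)\qquad(s\in\{0\}\cup\operatorname{supp}w).$$

Take the Fourier transform of $\Phi$ in $h$. Translation by $\iota_is$ becomes multiplication by a character of $s$. So at each fixed frequency, every coordinate of the transform belongs to $\mathcal E_k$ as a function of $s$. Lemma 7 and Plancherel's theorem give
$$1-O(1/R)\le\|\Phi(0,\cdot)\|_2^2\le\int\|\Phi(s,\cdot)\|_2^2\,w(s)\,ds\le\tfrac12+O(1/R).$$
This is false for large $R$. ∎

## 4. Averaging along lines

In this section all functions are bounded, Borel and compactly supported, with values in a Euclidean space. No constant depends on the dimension of that space.

For $G$ defined on $[0,1]\times\mathbb R^\ell$, put
$$(\mathcal RG)(a,y)=\int_0^1G(x,y+ax)\,dx,\qquad a\in[0,1]^\ell.$$
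The next lemma is the classical half-derivative gain for the X-ray transform. It is dual to the velocity averaging estimate of [19].

**Lemma 8.** *We have $\|\mathcal RG\|_2\le\|G\|_2$. For every $h\in\mathbb R^\ell$,*
$$\|\mathcal RG(\cdot,\cdot+h)-\mathcal RG\|_2^2\le4\pi|h|_1\|G\|_2^2.$$

*Proof.* The first bound is Jensen's inequality. The Fourier transform of $\mathcal RG$ in $y$ is $\widehat G(-a\cdot\xi,\xi)$, where $\widehat G$ is the full Fourier transform of $G$ extended by zero. Integrate first in a coordinate $a_l$ with $|\xi_l|=|\xi|_\infty$. This gives
$$\int_{[0,1]^\ell}|\widehat G(-a\cdot\xi,\xi)|^2\,da\le\frac1{|\xi|_\infty}\int_{\mathbb R}|\widehat G(\tau,\xi)|^2\,d\tau.$$
Also $|e^{2\pi ih\cdot\xi}-1|^2\le4\pi|h|_1|\xi|_\infty$. Multiply these two bounds and integrate in $\xi$. ∎

Now let $B$ be defined on $[0,1]^k\times\mathbb R^\ell$. Let $\mathcal R_i$ denote $\mathcal R$ acting on $(x_i,y)$. It replaces the variable $x_i$ by $a_i\in[0,1]^\ell$. It preserves positivity and commutes with translations in $y$. Put
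$$\bar B(a,y)=(\mathcal R_k\cdots\mathcal R_1B)(a,y)=\int_{[0,1]^k}B\Big(x,\,y+\sum_ia_ix_i\Big)\,dx.$$
The next two lemmas collect the gain from all $k$ averages while retaining positivity.

**Lemma 9.** *Let $\ell=1$ and $\delta>0$, and let $B$ take values in $\mathbb R_+^r$. There is a function $G$ with $\|G\|_2\le C\|B\|_2$ such that, entrywise,*
$$\bar B(a,y+\delta)\le k\,\bar B(a,y)+\delta^{k/2}G(a,y).$$

*Proof.* We display only the variable $y$. Put $B_0=B$ and
$$B_i(y)=\big(\mathcal R_iB_{i-1}(y)-\mathcal R_iB_{i-1}(y-\delta)\big)_+.$$
Lemma 8 gives $\|B_k\|_2\le C\delta^{k/2}\|B\|_2$.

Let $H_i=\mathcal R_k\cdots\mathcal R_{i+1}B_i$. Since $0\le B_i\le\mathcal R_iB_{i-1}$, we have $H_i\le H_0=\bar B$. The definition of $B_i$ also gives
$$H_{i-1}(y)\le H_i(y)+H_{i-1}(y-\delta)\le H_i(y)+\bar B(y-\delta).$$
Sum over $i$, and take $G(y)=\delta^{-k/2}B_k(y+\delta)$. ∎

Fix a finite set $X\subset\mathbb R^\ell$ containing $0$, and let $(e_\tau)_{\tau\in X}$ be the standard basis of $\mathbb R^X$. Put
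$$w_0=e_0,\qquad w_\tau=e_0+\delta^{1/4}e_\tau\quad(\tau\ne0),\qquad J_{(t_1,\dots,t_i)}=w_{t_i}\otimes\dots\otimes w_{t_1}\otimes I_r.$$

**Lemma 10.** *Let $B$ take values in the psd matrices of order $r$. There is a psd-valued function $G$, of order $r|X|^k$, with $\|G\|_2\le C\|B\|_2$ and*
$$J_t^T\,G(a,y)\,J_t=\bar B(a,y+\delta\,\Sigma t)\qquad(t\in X^k).$$
*The constant $C$ depends only on $X$ and $k$.*

*Proof.* We use an inequality of Powers–Størmer type: for psd matrices $P,Q$,
$$\|(P^{1/2}-Q^{1/2})^2\|\le\|P-Q\|.\tag{4}$$
To prove it, let $v$ be a unit eigenvector of $P^{1/2}-Q^{1/2}$ with eigenvalue $\lambda$. Then
$$|v^T(P-Q)v|=|\lambda|\,v^T(P^{1/2}+Q^{1/2})v\ge\lambda^2.$$
Square this and sum over an orthonormal eigenbasis.

Starting from $G^{(0)}=B$, we construct psd-valued functions $G^{(i)}$ of $(a_1,\dots,a_i,x_{i+1},\dots,x_k,y)$ with
$$J_t^TG^{(i)}(y)J_t=(\mathcal R_i\cdots\mathcal R_1B)(y+\delta\,\Sigma t)\qquad(t\in X^i).\tag{5}$$
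Given $G^{(i-1)}$, put $H_\tau(y)=(\mathcal R_iG^{(i-1)})(y+\delta\tau)$ for $\tau\in X$. Define
$$D_0=H_0^{1/2},\qquad D_\tau=\delta^{-1/4}\big(H_\tau^{1/2}-H_0^{1/2}\big)\quad(\tau\ne0).$$
Let $D$ be the block row $(D_\tau)_{\tau\in X}$, and set $G^{(i)}=D^TD$.

We have $D(w_\tau\otimes I)=H_\tau^{1/2}$, so $(w_\tau\otimes I)^TG^{(i)}(w_\tau\otimes I)=H_\tau$. Since $\mathcal R_i$ commutes with multiplication by constant matrices, (5) follows by induction.

By (4), pointwise,
$$\|G^{(i)}\|=\|DD^T\|=\Big\|\sum_\tau D_\tau^2\Big\|\le\|H_0\|+\delta^{-1/2}\sum_{\tau\ne0}\|H_\tau-H_0\|.$$
Lemma 8 now gives $\|G^{(i)}\|_2\le C\|G^{(i-1)}\|_2$. Take $G=G^{(k)}$. ∎

## 5. Proof of Theorem 4

In case (a), let $\ell=1$, $e=2$ and $f(s)=s^2$. In case (b), let $\ell=6$, $e=4$ and let $f$ be the quartic (1). Put $k=n-\ell$. We may assume $k\ge2$, since otherwise the claim is trivial.

### Step 1: the test polynomials

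Let
$$u=(a,b)\in\mathcal U=([0,1]^\ell)^k\times[0,1]^\ell,\qquad v=(x,y)\in\mathcal V=[0,1]^k\times[-1,k+2]^\ell.$$
For $0<\delta\le1$, define
$$p_u(v)=\delta^ef\Big(\frac{y-b-\sum_ia_ix_i}{\delta}\Big).$$
These polynomials are globally nonnegative and have degree $e$. Their coefficients are bounded independently of $\delta$. In case (a) they are squares of affine functions.

After a fixed affine change of variables and a fixed rescaling, we may assume that the hypothesis holds for all $p_u$ on $\mathcal V$. This changes $\varepsilon$ by a constant factor.

Partition $\mathcal U$ and $\mathcal V$ into finitely many small boxes, and replace $u$ and $v$ in each term by the centres of their boxes. The terms and their matrix factors become step functions. If the boxes are small enough, the error is at most $2\varepsilon$. The terms are nonnegative, so each term, and also their sum, is bounded by a constant $M$.

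Let $\gamma\in(0,1)$ be a small constant, to be chosen in Step 4. Define $\delta$ and $\eta$ by
$$\varepsilon=\gamma\delta^e,\qquad\eta=\gamma\delta^{e+\ell}.$$

### Step 2: replacing small terms by scalar terms

Let $S$ be a small term, and put $\mu(v)=\int S(u,v)\,du$. Columns with $\mu(v)=0$ vanish. The other normalized columns $S(\cdot,v)/\mu(v)$ lie in an affine subspace of $L^1(\mathcal U)$ of dimension at most $\kappa-1$. They form a finite set of diameter at most $2$. Divide this set into $O(\eta^{1-\kappa})$ classes of diameter at most $\eta$.

In each class, choose a column $v_*$ that maximizes $\mu$. For $v$ in that class, replace $S(u,v)$ by
$$S(u,v_*)\,\mu(v)/\mu(v_*).$$
Each class now contributes one psd term of order $1$, which is still bounded by $M$. The integral of $S$ is unchanged, and $S$ changes by at most $\eta\iint S$ in $L^1$.

Do this for every small term. We obtain psd terms $S_j$, of orders $r_j$, such that $S_j\le M$, $\sum_j\iint S_j=O(1)$, and
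$$N':=\sum_jr_j^2\le CN\eta^{1-\kappa}.\tag{6}$$
Moreover, for some function $E\ge0$,
$$\Big|p_u(v)-\sum_jS_j(u,v)\Big|\le2\varepsilon+E(u,v),\qquad\iint E\le C\eta.\tag{7}$$
In case (a), all $r_j=1$.

### Step 3: balancing the factors

This step is an $L^2$ variant of the rescaling in [20]. We claim that a nonzero psd step term $S$ of order $r$ has psd step factors $A,B$, of order at most $r$, with
$$\int(\operatorname{Tr}A)^2=\int(\operatorname{Tr}B)^2\le r\|S\|_2.$$

Take step factors of least order. Then $\int A$ and $\int B$ are positive definite, since otherwise we could compress both factors to a smaller subspace. Therefore
$$P\mapsto\int(\operatorname{Tr}PA)^2+\int(\operatorname{Tr}P^{-1}B)^2$$
attains its minimum over positive definite $P$. Replace $A$ by $P^{1/2}AP^{1/2}$ and $B$ by $P^{-1/2}BP^{-1/2}$, so that the minimum is at $P=I$. The first-order condition is
$$\int(\operatorname{Tr}A)A=\int(\operatorname{Tr}B)B=:Z.$$
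By the Cauchy–Schwarz inequality,
$$\frac{(\operatorname{Tr}Z)^2}r\le\operatorname{Tr}Z^2=\iint\operatorname{Tr}A(u)\operatorname{Tr}B(v)\,S(u,v)\le\operatorname{Tr}Z\cdot\|S\|_2.$$
This proves the claim.

Balance every $S_j$ in this way, and assemble the factors into block diagonal matrices $A(u)$ and $B(v)$. Then $\sum_jS_j=\operatorname{Tr}(AB)$. The Frobenius norm of a psd matrix is at most its trace, and $\sum_j\|S_j\|_2^2\le M\sum_j\iint S_j=O(1)$. Hence
$$\|A\|_2\|B\|_2\le\sum_jr_j\|S_j\|_2\le C\sqrt{N'}.\tag{8}$$
In case (a), $A$ and $B$ are diagonal. Extend $B$ by zero to $[0,1]^k\times\mathbb R^\ell$.

### Step 4: applying the obstruction

Put
$$F(u,s)=\delta^{-e}\operatorname{Tr}\big(A(u)\,\bar B(a,b+\delta s)\big).$$
Fix a radius $R$, and suppose that $\delta R\le1$. For $|s|\le R$, the point $v=(x,\,b+\sum a_ix_i+\delta s)$ lies in $\mathcal V$, and $p_u(v)=\delta^ef(s)$. By (7) and the change of variables from $s$ to $y$,
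$$\int_{|s|\le R}\int_{\mathcal U}|F(u,s)-f(s)|\,du\,ds\le C_R\,\delta^{-e}(\varepsilon+\delta^{-\ell}\eta)=2C_R\gamma.\tag{9}$$

We claim that there are a finite set $T\subset\mathbb R^\ell$ and constants $c_1,s_0>0$, all depending only on $k$, and a function $G$ with $\|G\|_2\le C\|B\|_2$, such that
$$c_1\le\sum_{\tau\in T}|F(u,s+\tau)-f(s+\tau)|+\delta^{k/2-e}\|A(u)\|\,\|G(a,b+\delta s)\|\tag{10}$$
for all $u\in\mathcal U$ and $|s|\le s_0$.

*Case (a).* Lemma 9 gives
$$F(u,s+1)-kF(u,s)\le\delta^{k/2-2}\|A(u)\|\,\|G(a,b+\delta s)\|.$$
For small $|s|$ we have $f(s+1)-kf(s)\ge\frac12$. This proves (10) with $T=\{0,1\}$ and $c_1=1/(2k)$.

*Case (b).* Take $X$ and $c_0$ from Proposition 5, and $G$ from Lemma 10. For fixed $u$ and $s$, define the matrix-valued function
$$\Psi(t)=\delta^{-2}\,G(a,b+\delta s)^{1/2}\,J_t\,A(u)^{1/2},\qquad t\in X^k.$$
Then $\|\Psi(t)\|^2=F(u,s+\Sigma t)$.

The mixed difference of $J_t$ is $(w_{t_k}-w_0)\otimes\dots\otimes(w_{t_1}-w_0)\otimes I$. This is zero if some $t_i=0$, and otherwise equals $\delta^{k/4}e_{t_k}\otimes\dots\otimes e_{t_1}\otimes I$. Writing $G_{tt}$ for the corresponding diagonal block of $G(a,b+\delta s)$, we get
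$$\|\Delta\Psi(t)\|^2\le\delta^{k/2-4}\operatorname{Tr}(A(u)G_{tt})\le\delta^{k/2-4}\|A(u)\|\,\|G(a,b+\delta s)\|.$$
Let $T=\{\Sigma t:t\in X^k\}$. Choose $s_0$ so that $|f(s+\tau)-f(\tau)|\le c_0/2$ for $|s|\le s_0$ and $\tau\in T$. Proposition 5 gives (10) with $c_1=c_0/2$.

*Conclusion.* Integrate (10) over $u\in\mathcal U$ and $|s|\le s_0$. Use (9) for the sum. For the last term, use the Cauchy–Schwarz inequality in $u$, followed by (8). For small $\delta$ this gives
$$c\le C\gamma+C\delta^{k/2-e}\sqrt{N'},$$
with constants independent of $\gamma$. Fix $\gamma$ so that $C\gamma\le c/2$. Then $N'\ge c\,\delta^{-(k-2e)}$, and (6) yields
$$N\ge c\,\delta^{-\left(n-\ell-2e-(\kappa-1)(e+\ell)\right)},\qquad\delta=(\varepsilon/\gamma)^{1/e}.$$
Substituting $(\ell,e)=(1,2)$ gives (a), and $(\ell,e)=(6,4)$ gives (b). ∎

## 6. The upper bounds

The semidefinite construction rests on an algebraic counterpart of the Fefferman–Phong decomposition of nonnegative $C^{3,1}$ functions into squares [21]. Related SOS statements for quartically regularized cubics appear in [22]. We need a constant that is uniform over all cubics.

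**Lemma 11.** *There is $C_n>0$ with the following property. If $\deg T\le3$ and $T(z)+|z|^4\ge0$ on $\mathbb R^n$, then $T(z)+C_n|z|^4$ is a sum of squares of polynomials of degree at most $2$.*

*Proof.* The SOS cone in degree $4$ is closed. By duality and a small perturbation, it suffices to prove $\Lambda(T)\ge-C_n\Lambda(|z|^4)$ for each linear functional $\Lambda$ on $\mathbb R[z]_{\le4}$ that is positive on nonzero squares and has $\Lambda(1)=1$.

We construct a random vector $Z$ whose moments up to order $3$ agree with $\Lambda$ and which satisfies $\mathbb E|Z|^4\le C_n\Lambda(|z|^4)$. This suffices, because then $\Lambda(T)=\mathbb E\,T(Z)\ge-\mathbb E|Z|^4$.

For the construction we may rescale $z$ so that $\Lambda(|z|^4)=1$. By Cauchy–Schwarz, all moments of $\Lambda$ are then $O(1)$. Put $\mu=\Lambda(z)$ and $w=z-\mu$. Rotate so that
$$\Lambda(ww^T)=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2),\qquad\sigma_1\ge\dots\ge\sigma_n>0.$$
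For $i\le j\le l$, Cauchy–Schwarz gives $|\Lambda(w_iw_jw_l)|\le C\sigma_l$.

By polarization, the symmetrization of $e_i\otimes e_j\otimes e_l$ is a fixed linear combination of cubes of unit vectors in $\operatorname{span}(e_1,\dots,e_l)$. Thus
$$\Lambda(w^{\otimes3})=\sum_{\alpha=1}^Jc_\alpha v_\alpha^{\otimes3},\qquad|c_\alpha|\le C\sigma_{l(\alpha)},$$
where $J$ depends only on $n$, and $v_\alpha$ is a unit vector in $\operatorname{span}(e_1,\dots,e_{l(\alpha)})$.

Put $q_\alpha=\sigma_{l(\alpha)}^2/J$. Let the $\xi_\alpha$ be independent random variables of mean zero, with $\xi_\alpha$ supported on the two roots of
$$\xi^2=(c_\alpha/q_\alpha)\xi+q_\alpha.$$
These roots have opposite signs, so such variables exist. The equation gives
$$\mathbb E\xi_\alpha^2=q_\alpha,\qquad\mathbb E\xi_\alpha^3=c_\alpha,\qquad\mathbb E\xi_\alpha^4=c_\alpha^2/q_\alpha+q_\alpha^2=O(1).$$

Since the $\sigma_i$ decrease, $\sum_\alpha q_\alpha v_\alpha v_\alpha^T\preceq\Lambda(ww^T)$. Let $Y$ be an independent centred Gaussian vector whose covariance is the difference. Then $Z=\mu+Y+\sum_\alpha\xi_\alpha v_\alpha$ has the required moments, and $\mathbb E|Z|^4=O(1)$. ∎

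*Proof of the upper bounds in Theorem 1.* Hironaka's uniformization theorem [23, Theorem 0.1] says that a closed subanalytic set is the image of a real analytic manifold of the same dimension under a proper real analytic map. For $K$, this manifold is compact.

Cover the manifold by finitely many closed coordinate cubes, and precompose each chart with $z\mapsto(\sin(\pi z_i/2))_i$. For components of lower dimension, ignore the extra coordinates. We obtain finitely many smooth periodic maps $\varphi:\mathbb R^n\to K$ such that the sets $\varphi([-1,1]^n)$ cover $K$.

Let $\mathcal N$ be an $h$-net of $[-1,1]^n$ with $O(h^{-n})$ points. Let $T^p_{\varphi,\omega}(z)$ be the cubic Taylor polynomial of $z\mapsto p(\varphi(\omega+z))$ at $0$. It is linear in $p$. By periodicity there is a constant $M$ such that, for all $\omega,z\in\mathbb R^n$,
$$|p(\varphi(\omega+z))-T^p_{\varphi,\omega}(z)|\le M\|p\|\,|z|^4.\tag{11}$$
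We choose $M$ so that the first-order Taylor remainder is also at most $M\|p\|\,|z|^2$.

*The linear program.* Let $\mathcal C$ consist of those $p$ for which some $\lambda\ge\|p\|$ satisfies
$$p(\varphi(\omega))\ge M\lambda h^2\qquad\text{for all }\varphi\text{ and all }\omega\in\mathcal N.$$
A minimizer of $p$ on $K$ has the form $\varphi(z_*)$ with $z_*\in[-1,1]^n$. The point $z_*$ minimizes $p\circ\varphi$ on $\mathbb R^n$, so the gradient vanishes there. At a nearest net point $\omega$ we therefore have $p(\varphi(\omega))\le\min_Kp+M\lambda h^2$. Thus every element of $\mathcal C$ is nonnegative on $K$.

Taking $\lambda=2$ shows that $\mathcal C$ has error $\varepsilon=2Mh^2$, provided $\varepsilon\le1$. Its size is $O(h^{-n})=O(\varepsilon^{-n/2})$.

*The semidefinite program.* Let $\mathcal C$ consist of those $p$ for which there is $\lambda\ge\|p\|$ such that
$$T^p_{\varphi,\omega}(z)+M\lambda\big(C_n|z|^4-(C_n+1)h^4\big)$$
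is a sum of squares for all $\varphi$ and all $\omega\in\mathcal N$. For such $p$ and $|z|\le h$, (11) gives
$$p(\varphi(\omega+z))\ge M\lambda(C_n+1)(h^4-|z|^4)\ge0.$$
So $p$ is nonnegative on $K$.

Conversely, let $p\ge0$ on $K$ with $\|p\|\le1$. By (11), $T^p_{\varphi,\omega}+2M|z|^4\ge0$ on $\mathbb R^n$. By Lemma 11, $T^p_{\varphi,\omega}+2MC_n|z|^4$ is a sum of squares. Hence $p+\varepsilon\in\mathcal C$, with $\lambda=2$, when $\varepsilon=2M(C_n+1)h^4\le1$.

The program has $O(h^{-n})$ psd blocks, each of order $\binom{n+2}2$. Its size is $O(\varepsilon^{-n/4})$. ∎

## 7. What remains open

The additive constants in Theorem 1 are probably not optimal. In particular, the proof does not decide whether the nonnegative ternary sextics or quaternary quartics have semidefinite approximations of size polylogarithmic in $1/\varepsilon$.

One can also measure a semidefinite program by the order of a single matrix inequality instead of the dimension of its cone. For that measure, Theorem 1 places the exponent between $(n-14)/8$ and $n/4$.
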